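\documentclass[aip,amsmath,amssymb,preprint,cha]{revtex4-2}
\usepackage[english]{babel}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stable antiperiodic orbits of the Duffing--Holmes oscillator:
all odd orders, dense windows, and infinite multistability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An antiperiodic response of the driven Duffing--Holmes oscillator can
only have an odd order $k$, the order being its period in units of the
driving period. We prove that there is no other restriction on the order,
even for stable orbits. For any fixed positive damping and frequency,
stable antiperiodic windows of every odd order recur indefinitely as the
forcing amplitude $\gamma$ grows, with bounded gaps in $\gamma^{1/3}$. The
windows are dense in an entire half-line $\gamma\ge\gamma_0$, and the
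distance from any such amplitude to a window of order $k$ is exponentially
small in $k$. Consequently, infinitely many antiperiodic attractors
coexist for a residual set of large amplitudes, and any sufficiently
lacunary sequence of odd orders is realized at a single amplitude. Each
window has a symmetry-preserving neutral mode at one end and a
symmetry-breaking one at the other. When the ratio of damping to frequency
exceeds an absolute constant, these ends are a nondegenerate saddle-node
bifurcation and a supercritical pitchfork at every odd order, and the
stability ranges of the antiperiodic orbit and of its conjugate pair have
an explicit asymptotic ratio. No step relies on numerical computation.
\end{abstract}

\maketitle

\begin{quotation}
Symmetry forbids certain motions, but it does not say which of the others
take place. A particle shaken in a symmetric potential may repeat its
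motion with the opposite sign, and it must then need an odd number of
forcing cycles to close its orbit. Simulations find many of these odd
numbers, but they can never find all of them. We show that all of them
occur as stable motions, whatever the friction and the rhythm of the
drive. Under strong forcing the particle follows the moving bottom of its
well and receives a kick each time the force reverses. The ringing between
kicks allows so many different histories that an arbitrarily small change
of the forcing strength stabilizes one of them. Infinitely many of these
motions can be stable at once.
\end{quotation}

\section{Introduction}

The equation of the Duffing--Holmes oscillator is unchanged when the
displacement is reversed and time is advanced by half the driving period
$T_d$. The periodic solutions that share this symmetry are called
antiperiodic. Swift and Wiesenfeld~\cite{SW} observed that the
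stroboscopic map of such a system is the square of a half-period map, and
deduced that damping prevents a symmetric orbit from doubling its period
directly.

Marti and Leonel~\cite{ML1} recently applied this framework to the double
well. They derived the parity rule, according to which an antiperiodic
orbit has period $kT_d$ with $k$ odd, and found orders up to $45$ in a
numerical sweep. They also resolved numerically a supercritical pitchfork
of an orbit with $k=3$ and a saddle-node bifurcation of an orbit with
$k=5$. Their subsequent study~\cite{ML2} measures the basins of coexisting
attractors, and several odd orders have been observed in an analog
circuit~\cite{Garg}. As Ref.~\cite{ML1} points out, the symmetry argument
gives neither the existence nor the stability of these orbits.

The classical existence results rest on Melnikov's
method~\cite{Holmes,GH}. It produces subharmonics of odd order around
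both wells when the damping and the forcing are small, with a smallness
condition that depends on the order. In the same perturbative regime it
detects homoclinic tangencies. Near these, the theorems of
Newhouse~\cite{Newhouse} and Robinson~\cite{Robinson} provide small
parameter intervals in which infinitely many sinks coexist generically.
For the area-preserving standard map, Duarte~\cite{Duarte} obtained an
analogous conclusion, with elliptic orbits in place of sinks, on a whole
half-line of parameters. His theorem is the closest precedent of the
density result below.

Strong forcing has been studied by other means. Sato, Sano, and
Sawada~\cite{SSS} and Parlitz and Lauterborn~\cite{PL} found numerically
that the bifurcation set has a recurring structure. Byatt-Smith~\cite{BS}
treated large forcing by matched asymptotic expansions, and Eilenberger
and Schmidt~\cite{ES} derived approximate Poincar\'e maps from the
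alternation of adiabatic motion and kicks. We use this picture, and supply
the error bounds and the properties of the kick needed for a proof. We
also borrow the anti-integrable coding of orbits of Aubry and
Abramovici~\cite{AA}, the idea of Newhouse's gap lemma, and the rescaling
of a tangency to the H\'enon family~\cite{PT,TY}.

Keeping the damping and the frequency fixed, we answer three questions.
(i)~Is every order allowed by the parity rule realized by a stable
antiperiodic orbit? (ii)~How are the stability windows distributed along
the amplitude axis, and how many of them can overlap? (iii)~Do the two
exits identified in Ref.~\cite{ML1} occur at every order?

\section{Antiperiodic windows along the forcing-amplitude axis}
\label{sec:results}

We consider
\begin{equation}
 \ddot x+\delta\dot x+\alpha x+\beta x^3=\gamma\cos\omega t ,
 \label{eq:duffing}
\end{equation}
with $\beta,\delta,\omega>0$ and $\alpha$ real. This includes the double
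well $\alpha=-1$, $\beta=1$, $\delta=0.3$ of Ref.~\cite{ML1} at any
frequency. Let $\tilde P$ be the flow over $T_d/2=\pi/\omega$ followed by
$(x,\dot x)\mapsto(-x,-\dot x)$. The stroboscopic map is $P=\tilde P^2$,
and
\begin{equation}
 \det D\tilde P=b=e^{-\pi\delta/\omega}<1 .
\end{equation}
For odd $k$, a cycle of $\tilde P$ of minimal period $k$ is a solution
with $x(t+kT_d/2)=-x(t)$ and minimal period $kT_d$, that is, an
antiperiodic orbit of order $k$. It is linearly stable exactly when
$|\tr D\tilde P^k|<1+b^k$.

A \emph{window of order $k$} is a compact interval of amplitudes carrying
a continuous branch of antiperiodic orbits of order $k$ that are linearly
stable in the interior, with $D\tilde P^k$ having the eigenvalue $+1$ at
one end and $-1$ at the other. The first eigenvalue belongs to a mode that
preserves the symmetry, and the second to a mode that breaks it. To locate
the windows we use the phase
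\begin{equation}
 \Lambda(\gamma)=\frac{\sqrt3\,\beta^{1/6}\gamma^{1/3}}{\omega}
 \int_0^\pi\sin^{1/3}\tau\,d\tau .
 \label{eq:Lambda}
\end{equation}

\medskip\noindent\textbf{Theorem.} {\itshape For every real $\alpha$ and
all $\beta,\delta,\omega>0$ there are $\gamma_0$ and $k_0$ with the
following properties.

\emph{(A)} Every subinterval of $[\gamma_0,\infty)$ over which $\Lambda$
increases by $7$ contains windows of all odd orders.

\emph{(B)} For every $\gamma_1\ge\gamma_0$ and every odd $k\ge k_0$, there
is a window of order $k$ inside the interval
\begin{equation}
 |\gamma-\gamma_1|\le\gamma_1^{-(k-k_0)/25}.
 \label{eq:density}
\end{equation}

\emph{(C)} For a residual set of $\gamma\in[\gamma_0,\infty)$,
Eq.~\eqref{eq:duffing} has infinitely many linearly stable antiperiodic
orbits. Moreover, given positive odd integers with $k_{j+1}\ge5k_j+k_0$,
every interval as in \emph{(A)} contains an amplitude at which linearly
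stable antiperiodic orbits of all the orders $k_1,k_2,\dots$ coexist.

\emph{(D)} There is an absolute constant $d_0$ such that, if
$\delta/\omega\ge d_0$, the windows in \emph{(A)} and \emph{(B)} can be
chosen to end in a nondegenerate saddle-node bifurcation at
$\gamma_{\rm SN}$ and a supercritical pitchfork at $\gamma_c$. The
conjugate pair born at $\gamma_c$ is stable up to a period-doubling
threshold $\gamma_{\rm PD}$, where a multiplier of $P^k$ crosses $-1$, and
\begin{equation}
 \frac{\gamma_{\rm PD}-\gamma_c}{\gamma_c-\gamma_{\rm SN}}
 =\frac{1+b^{2k}}{2(1+b^k)^2}+o(1)
 \label{eq:ratio}
\end{equation}
as $\gamma_c\to\infty$, uniformly in $k$.}
\medskip

A residual set is one that contains a countable intersection of dense open
sets. The threshold $\gamma_0$ does not depend on the order.
Section~\ref{sec:map} describes $\tilde P$ at strong forcing. Part (A) is
proved in Sec.~\ref{sec:windows}, parts (B) and (C) in
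Sec.~\ref{sec:dense}, and part (D) in Sec.~\ref{sec:exits}.

\section{The half-period map at strong forcing: kick and twist}
\label{sec:map}

Put $d=\delta/\omega$, $a=\alpha/\omega^2$, and
\[
 \epsilon^4=\frac{\omega^3}{\gamma\sqrt\beta},\qquad
 \tau=\omega t+\frac\pi2=\epsilon s,\qquad
 x=\frac{\omega U}{\epsilon\sqrt\beta}.
\]
With primes denoting derivatives in $s$, Eq.~\eqref{eq:duffing} becomes
\begin{equation}
 U''+\epsilon d\,U'+\epsilon^2aU+U^3=\epsilon^{-1}\sin\epsilon s .
 \label{eq:scaled}
\end{equation}
We base $\tilde P$ at $s=0$, where the force reverses. The passage through
the reversal is governed by the parameter-free limit
\begin{equation}
 U''+U^3=s .
 \label{eq:inner}
\end{equation}
The following three facts are proved in the Appendix.

(F1) The action of every solution of Eq.~\eqref{eq:inner} has limits
$J^\pm\ge0$ as $s\to\pm\infty$, and $|J^+-J^-|\le C_0$ for an absolute
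constant $C_0$. Both limits are $C^\infty$ functions of the data at $s=0$.
Each vanishes at exactly one point, and its other level sets are regular
real-analytic closed curves.

(F2) The zeros of $J^+$ and $J^-$ are distinct. A solution that arrives
without oscillating therefore leaves with a nonzero kick.

(F3) Fix $R$ and an order of differentiability $r$. For small $\epsilon$
there are coordinates $\sqrt{2J}e^{i\phi}$ in which $\tilde P$, on the
disk $J\le R$, is an area-preserving embedding $\Sigma_\epsilon$ followed
by the twist
\begin{equation}
 (J,\phi)\mapsto\bigl(bJ,\ \phi-\Psi(J)\bigr),\qquad
 \Psi(J)=\Lambda-K\bigl[J+O(\epsilon^{1/6})\bigr],
 \label{eq:twist}
\end{equation}
where
\begin{equation}
 K=\frac{7}{12}\,\epsilon^{-1/3}\int_0^\pi
 e^{-d\tau}\sin^{-2/3}\tau\,d\tau\ \propto\ \gamma^{1/12}.
 \label{eq:K}
\end{equation}
The error bound in Eq.~\eqref{eq:twist} is preserved by $\partial_J$ and
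$\epsilon\partial_\epsilon$. The derivatives of $\Sigma_\epsilon$ up to
order $r$, including those in $\epsilon$, are bounded. As $\epsilon\to0$,
$\Sigma_\epsilon\to\Sigma_0=W^+\circ(W^-)^{-1}$ in $C^r$, where the
embeddings $W^\pm$ preserve area and $|W^\pm|^2/2=J^\pm$.

We take $r=8$ and $R=1+C_0/(1-b)$. Fix a large reference amplitude
$\gamma_1$. From now on $K$ and $\Lambda_1$ denote the values at
$\gamma_1$, and nearby amplitudes are labeled by $p$, with
\begin{equation}
 \Lambda(\gamma)=\Lambda_1+Kp,\qquad |p|\le1,\qquad
 \frac{d\gamma}{dp}=\text{const}\cdot\gamma_1^{3/4}\,[1+o(1)].
 \label{eq:p}
\end{equation}
Replace $J$ by $y=[\Lambda(\gamma)-\Psi(J/b)]/K$, which tends to $J/b$.
The twist is then exactly linear, and $\tilde P$ reads
\begin{equation}
 y'=G(y,\phi),\qquad
 \phi'=H(y,\phi)+K(y'-p)-\Lambda_1\pmod{2\pi},
 \label{eq:map}
\end{equation}
where a prime on $y$ or $\phi$ marks the image point. The functions $G$
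and $H$ also depend on $p$. Since
$\partial_p=O(K^{-3})\,\epsilon\partial_\epsilon$, they converge in $C^r$,
jointly in $(y,\phi,p)$, to the action $G^0$ and the angle $H^0$ of
$\Sigma_0(\sqrt{2by}\,e^{i\phi})$. The convergence holds on compact sets
where $y>0$ and $G^0>0$. The limit does not depend on $p$, and
\begin{equation}
 G^0_yH^0_\phi-G^0_\phi H^0_y=b .
 \label{eq:jac}
\end{equation}
The function $G^0$ is not known explicitly. We need only four of its
properties.

\emph{Extreme kicks.} Let $\underline G(y)$ and $\overline G(y)$ be the
minimum and the maximum of $G^0(y,\cdot)$. By (F2) they have a common
value $J_c>0$ at $y=0$. Since $\Sigma_0$ is an open map, $\overline G$ is
strictly increasing, and by (F1) it has a smallest fixed point
$y^*\le C_0/(1-b)$. Thus $\overline G(y)\ge y$ on $[0,y^*]$.

Let $y_c$ be the level of $\Sigma_0^{-1}(0)$. By openness again,
$\underline G$ decreases strictly from $J_c$ to $0$ on $[0,y_c]$. For
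$y\ge y_c$ the image of the disk $J\le by$ contains the disk
$J\le\underline G(y)$, so that $\underline G(y)\le by$ by comparison of
areas. Hence $\underline G$ has a unique fixed point $y_*$, and
\begin{equation}
 0<y_*<J_c<y^*,\qquad
 \underline G(y)<y<\overline G(y)\quad\text{for }y_*<y<y^* .
 \label{eq:levels}
\end{equation}

\emph{Critical angles.} For $0<y\le y^*$ the function $G^0(y,\cdot)$ is
not constant, since by area preservation the constant would be
$by<\overline G(y)$. All its critical points have finite order. Indeed, a
zero of $G^0$ is a nondegenerate minimum. At any other critical point,
infinite order would mean contact of infinite order between level curves
of $J^-$ and $J^+$. These analytic closed curves would then coincide, and
$G^0(y,\cdot)$ would be constant.

The function $g=y^{-1/2}G^0_\phi$ extends to $y=0$ as a nonzero sinusoid,
because $\Sigma_0(0)\ne0$ and $D\Sigma_0(0)$ is invertible. All its
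$\phi$-derivatives are continuous on $[0,y^*]\times S^1$, because
$\partial_\phi$ is, up to sign, differentiation along the Hamiltonian flow
of the smooth function $J^-$. By Rolle's theorem and compactness, the
number of zeros of $g(y,\cdot)$ has a bound $n_c$ independent of $y$.
With $\vartheta=1/(2n_c+2)$, every arc of length $\ell$ thus contains a
closed subarc of length $\vartheta\ell$ free of zeros. Using compactness
once more, we obtain:
\begin{quote}
($*$) For each $\ell_0\in(0,1]$ there is $g_0>0$ such that, for all
$y\in[0,y^*]$, every arc of length $\ell\in[\ell_0,1]$ contains a subarc
of length $\vartheta\ell$ on which $|g(y,\cdot)|\ge g_0$.
\end{quote}
It will be essential that $\vartheta$ does not depend on $\ell_0$.

\emph{A reference level.} Write $y\to y'$ if $y'=G^0(y,\phi)$ for some
$\phi$ with $G^0_\phi(y,\phi)\ne0$. This relation is open, and for
$0<y\le y^*$ it holds for all but finitely many $y'$ in
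$(\underline G(y),\overline G(y))$.

Let $\phi_*$ minimize $G^0(y_*,\cdot)$; it is a strict local minimum. At
$(y_*,\phi_*)$ we have $G^0_y\neq0$ by Eq.~\eqref{eq:jac}, and $G^0_y<0$
because $\underline G$ is decreasing there. Near $\phi_*$, the equations
\begin{equation}
 G^0(j,\phi)=j,\qquad G^0(j_1,\phi)=y_*,\qquad G^0(y_*,\phi)=j_2
 \label{eq:j}
\end{equation}
therefore define three functions $j,j_1,j_2$ of $\phi$, each with the
strict local minimum $y_*$ at $\phi_*$. Their derivatives vanish exactly
where the corresponding $G^0_\phi$ does. By Sard's theorem they all attain
a common regular value $\bar y\in(y_*,y^*)$, and so
\begin{equation}
 y_*\to\bar y,\qquad \bar y\to\bar y,\qquad \bar y\to y_* .
 \label{eq:base}
\end{equation}

\emph{Return to the reference level.} Every $y\in(0,y^*]$ is joined to
$\bar y$ by a finite chain of arrows. To see this, note that the set of
such $y$ is relatively open, and that it contains $y$ whenever it meets
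$(\underline G(y),\overline G(y))$. By Eq.~\eqref{eq:levels} its
intersection with $(y_*,y^*)$ is also relatively closed, so it contains
that interval. It then contains every other $y\in(0,y^*]$, because
$J_c<\overline G(y)\le y^*$. For $y$ in a compact subinterval, finitely
many chains suffice, with only the first step varying. Repeating
$\bar y\to\bar y$ gives them any prescribed length beyond some $n_0$.

\section{Converse of the parity rule: windows of every odd order}
\label{sec:windows}

We describe orbits by their successive levels $y_i$. Fix a compact set
$\mathcal K\subset\{0<y\le y^*,\ G^0_\phi\ne0\}$ containing points that
realize Eq.~\eqref{eq:base}; the final choice is made in
Sec.~\ref{sec:dense}. A \emph{core} is a closed rectangle in the $(y,y')$
plane, possibly degenerate, on which $y'=G^0(y,\phi)$ has a continuous
solution $\phi=A^0(y,y')$ with $(y,A^0)\in\mathcal K$. Put
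$B^0=H^0(y,A^0)$.

By the implicit function theorem there is $r_0>0$, depending only on
$\mathcal K$, with the following property. For large $\gamma_1$, on the
$r_0$-neighborhood of any core, $y'=G(y,\phi)$ has a solution
$\phi=A(y,y')$ that converges to the continuation of $A^0$. We call $A$,
together with $B=H(y,A)$, a \emph{branch}, and use bounded real lifts of
both angles. Branches are uniformly bounded in $C^r$, and
\begin{equation}
 \partial_{y'}A=\frac1{G_\phi},\qquad
 \partial_yB=-\frac{b+o(1)}{G_\phi}
 \label{eq:AB}
\end{equation}
are bounded away from zero.

Near $(y_*,\phi_*)$ we denote the angle by $\psi$ and solve $y'=G(y,\psi)$
for $y$ instead, using $G_y<0$. This expresses $H$ as a function
$B_0(\psi,y')$. After decreasing $r_0$, it is defined, and $G_y\le-c<0$,
whenever the angle and the level are within $r_0$ of $\phi_*$ and $y_*$.
Choose an interval $\mathcal T=[\psi_L,\psi_R]$ around $\phi_*$ such that
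\begin{equation}
 |\mathcal T|\le\min\Bigl(\frac1{20},\frac{r_0}2\Bigr),\qquad
 0\le j-y_*\le\frac{r_0}8\ \text{ on }\mathcal T,\qquad
 j'(\psi_L)<0<j'(\psi_R).
 \label{eq:T}
\end{equation}
Such intervals can be taken arbitrarily short. Below, positive constants
$c,C$ and terms $o(1)$ as $\gamma_1\to\infty$ are uniform in $k$ and in
the choice of branches.

Call the numbers $(\Lambda_1+2\pi m)/K$, $m\in\mathbb Z$, \emph{lattice
points}. A \emph{string} of length $k$ consists of lattice points
$e_1,\dots,e_k$, with $e_1,e_k=y_*+o(1)$, and of branches $(A_i,B_i)$,
$1\le i<k$, such that $(e_i,e_{i+1})$ is within $r_0/2$ of the $i$th core.
For an orbit that starts at the angle $\psi$, follows the branches, and
ends at the angle $\psi_+$, the angular part of Eq.~\eqref{eq:map} becomes
\begin{equation}
 y_i=e_i+p+\frac{A_i(y_i,y_{i+1})-B_{i-1}(y_{i-1},y_i)}{K},
 \qquad 1\le i\le k .
 \label{eq:chain}
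\end{equation}
Here $A_k$ stands for $\psi_+$ and $B_0$ for $B_0(\psi,y_1)$.

For $|p|\le r_0/4$ the right-hand side is a contraction in the maximum
norm. Its solution $y_i=Y_i(\psi,\psi_+)$ equals $e_i+p+O(1/K)$ in $C^r$.
The Jacobian matrix $M$ of the system is tridiagonal and differs from the
identity by $O(1/K)$. Hence $\|M^{-1}\|\le2$ in both the maximum and the
sum norms, and $2^{-k}\le|\det M|\le2^k$. Cramer's rule for a corner entry
of $M^{-1}$ gives, for $w=\partial Y_1/\partial\psi_+$,
\begin{equation}
 |w|=\frac{\prod_{i=1}^{k-1}|\partial_{y'}A_i|}{K^k|\det M|},
 \qquad (c/K)^k\le|w|\le(C/K)^k .
 \label{eq:w}
\end{equation}
The same formula, with $\partial_yB_i$ in place of $\partial_{y'}A_i$,
gives $|\partial Y_k/\partial\psi|$.

Along the string, $\tilde P^k(y_0,\psi)=(y_k,\psi_+)$ is expressed by
\begin{equation}
 G(y_0,\psi)=Y_1(\psi,\psi_+),\qquad y_k=Y_k(\psi,\psi_+).
 \label{eq:cross}
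\end{equation}
Fixed points are therefore the zeros of
\begin{equation}
 D(\psi,p)=G\bigl(Y_k(\psi,\psi),\psi\bigr)-Y_1(\psi,\psi).
\end{equation}
Differentiation of Eq.~\eqref{eq:cross} yields
\begin{equation}
\begin{aligned}
 w\,\tr D\tilde P^k&=G_\phi-\partial_\psi Y_1+G_y\,\partial_{\psi_+}Y_k,\\
 w\,\det D\tilde P^k&=-G_y\,\partial_\psi Y_k .
\end{aligned}
\label{eq:trdet}
\end{equation}
At a fixed point the determinant is $b^k$ in any coordinates, and so
\begin{equation}
 D_\psi=w\,\bigl(\tr D\tilde P^k-1-b^k\bigr).
 \label{eq:trace}
\end{equation}

The function $D$ converges in $C^r$ to $G^0(y_*+p,\psi)-y_*-p$, so that
$-C\le D_p\le-1$ for large $\gamma_1$. Its zeros form a graph $p=p(\psi)$
over $\mathcal T$, which converges in $C^r$ to $j(\psi)-y_*$. By
Eq.~\eqref{eq:T} the graph attains its minimum $p_{\min}$ at an interior
point $\psi_m$. Since $\min_\psi D(\psi,p)$ vanishes at $p_{\min}$ and
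decreases in $p$ at a rate of at least one,
\begin{equation}
 |p_{\min}|\le\Bigl|\min_{\psi\in\mathcal T}D(\psi,0)\Bigr| .
 \label{eq:pmin}
\end{equation}

\emph{Every string of odd length produces a window close to $p_{\min}$.}
Suppose that $w<0$; if $w>0$, exchange left and right. By
Eq.~\eqref{eq:trace},
\[
 p'(\psi)=\frac{|w|}{|D_p|}\,\bigl(1+b^k-\tr D\tilde P^k\bigr).
\]
The trace equals $1+b^k$ at $\psi_m$. At $\psi_R$ it is less than $-2$,
because $p'(\psi_R)\ge c$ and $w$ is small. Let $\psi_1$ be the first
point after $\psi_m$ where the trace equals $-1-b^k$, and let $\psi_0$ be
the last point before $\psi_1$ where it equals $1+b^k$. On
$(\psi_0,\psi_1)$ the orbit is linearly stable and $p'>0$.

Its minimal period is $k$ on all of $[\psi_0,\psi_1]$. Otherwise its
initial point would coincide with a point lying on one of the branches, and
$|G_\phi|\ge c$ would hold along the whole orbit. By Eq.~\eqref{eq:map}
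the cone $|dy|\le2|d\phi|/K$ would then be invariant, with $|d\phi|$
stretched by at least $cK/2$ at each step. This contradicts the bound on
the trace. Hence $[p(\psi_0),p(\psi_1)]$ is a window of order $k$.

On $[\psi_m,\psi_1]$ we have $p'\le4|w|$, so the whole window satisfies
\begin{equation}
 0\le p-p_{\min}\le4|\mathcal T|\max|w| .
 \label{eq:near}
\end{equation}
Moreover $p'(\psi_0)=0$, $p'(\psi_1)\ge c|w|$, and $|p''|\le C$. Its
length in $p$ is therefore at least $p'(\psi_1)^2/(2C)\ge c(c/K)^{2k}$.
Since $K^2\propto\gamma_1^{1/6}$, Eq.~\eqref{eq:p} shows that for large
$\gamma_1$ a window with midpoint $\gamma_m$ has
\begin{equation}
 \text{length in }\gamma\ >\ 2\gamma_m^{-k/5}.
 \label{eq:width}
\end{equation}

To prove (A), use for $k\ge3$ the $k$ levels
$y_*\to\bar y\to\dots\to\bar y\to y_*$, and for $k=1$ the single level
$y_*$. The nearest lattice points form a string, and $p_{\min}=o(1)$. Now
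add a real number $h$ to all the $e_i$. The limit of $D$ depends on $p$
and $h$ only through $p+h$, so $p_{\min}$ is a Lipschitz function of $h$
with slope $-1+o(1)$. It vanishes for some $h=o(1)$. Rounding $h$ to a
multiple of $2\pi/K$ gives a string with $K|p_{\min}|\le\pi+o(1)$.

By Eq.~\eqref{eq:w}, $K|w|\le1+o(1)$ for all $k$. Equations~\eqref{eq:T}
and~\eqref{eq:near} then place the window in
$|\Lambda-\Lambda_1|\le\pi+\frac15+o(1)<\frac72$. As $\gamma_1$ is any
large amplitude, (A) follows.

\section{Density of the windows and coexistence of antiperiodic
attractors}
\label{sec:dense}

By Eqs.~\eqref{eq:pmin} and~\eqref{eq:near}, part (B) requires a string
for which $\min_\psi D(\psi,0)$ is exponentially small in $k$. We set
$p=0$ and build the string from both ends. The choices available at one
end leave gaps, which the choices at the other end allow us to avoid.

A \emph{future} of length $n$ consists of lattice points $e_1,\dots,e_n$
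and branches numbered $1,\dots,n$, matched as in a string. With
$y_{n+1}=u$ prescribed, Eq.~\eqref{eq:chain} for $1\le i\le n$ determines
$y_1=f^+(\psi,u)$. A \emph{past} of length $n$ consists of
$e_{1-n},\dots,e_0$ and branches numbered $-n,\dots,-1$. With $y_{-n}=v$
prescribed and $A_0=\psi$, the equations for $1-n\le i\le0$ determine
$y_0=f^-(\psi,v)$. For length zero put $f^+=u$ and $f^-=v$. As in
Eq.~\eqref{eq:w},
\begin{equation}
 |\partial_uf^+|=\frac{\prod_i|\partial_{y'}A_i|}{K^n|\det M|},\qquad
 |\partial_vf^-|=\frac{\prod_i|\partial_yB_i|}{K^n|\det M|},
 \label{eq:f}
\end{equation}
with the corresponding matrices $M$. Both lie between $(c/K)^n$ and
$(C/K)^n$.

These derivatives have small distortion, uniformly in $n$. Each of
$u,v,\psi$ enters only one equation, and with a factor $1/K$. The
derivative of the solution vector with respect to any of them is therefore
$O(1/K)$ in the sum norm. Together with
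$\partial\log|\det M|=\tr(M^{-1}\partial M)$, this gives
\begin{equation}
 \Bigl|\log\frac{\partial_uf^+(\psi,u)}
 {\partial_uf^+(\tilde\psi,\tilde u)}\Bigr|
 \le C\bigl(|u-\tilde u|+K^{-1}\bigr),
 \label{eq:dist}
\end{equation}
and likewise for $f^-$. The constant depends only on the bounds for the
branches that are used.

For a given future and past, define the mismatch
\begin{equation}
 \mathcal D(u,v)=\min_{\psi\in\mathcal T}
 \bigl[G\bigl(f^-(\psi,v),\psi\bigr)-f^+(\psi,u)\bigr].
 \label{eq:mismatch}
\end{equation}
It is strictly monotone in each variable, with difference quotients lying
between the extremes of the corresponding derivative of the bracket. A
\emph{link} is a rectangle $\mathcal U\times\mathcal V$ such that
$\mathcal D$ vanishes at two opposite corners. The zero set is then a
monotone curve joining these corners, so any subinterval of either side
determines a sublink. We measure the sides by $\ell^+=K|\mathcal U|$ and
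$\ell^-=K|\mathcal V|$.

\emph{Choice of the constants.} The order of the following choices
matters. Pasts will use only two cores, the squares of half-side $r_1$
centered at $(\bar y,y_*)$ for branch $-1$ and at $(\bar y,\bar y)$ for
the others. First fix $r_1$ so small that the distortion of $f^-$ on these
cores is at most $2^{1/4}$ for large $K$, and that $B^0(v,\hat y)$ varies
by at most $1$ as $v$ runs through
$\mathcal V_0=[\bar y-r_1,\bar y+r_1]$ with $\hat y$ fixed. By
Eq.~\eqref{eq:AB} this variation is monotone and is at least some
$c_1>0$.

Next put $\ell_0=\vartheta c_1/300$ and take $g_0$ from ($*$). On the
compact set $\{|g|\ge g_0\}$ the function $G^0$ has a positive lower
bound $y_{\min}$, which we take smaller than $y_*/2$. Let $\mathcal K$
contain the part of this set with $y\ge y_{\min}$, the points needed for
Eq.~\eqref{eq:base} and for the two squares, and those needed for the
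return chains from $[y_{\min},y^*]$. This fixes $r_0$ and $n_0$. Finally
take $\mathcal T$ short and then $\gamma_0$ large.

With these choices, on any link with $\ell^+\le1$ each of the two
derivatives of the bracket in Eq.~\eqref{eq:mismatch} varies by a factor
of at most $\sqrt2$. Hence
\begin{quote}
($**$) within a link with $\ell^+\le1$, the ratios $\ell^-/\ell^+$ of any
two sublinks differ by a factor of at most $2$.
\end{quote}

\emph{Lengthening the future.} Consider a future of length $n-1$ and a
subinterval $\mathcal U_1$ of $\mathcal U\subset[y_{\min},y^*]$ with
$\ell=K|\mathcal U_1|\in[\ell_0,1]$. Pick $\hat y\in\mathcal U_1$. Put
$\hat B=B_{n-1}(e_{n-1},\hat y)$, or $\hat B=B_0(\phi_*,\hat y)$ if $n=1$.
By ($*$), the arc $K\mathcal U_1-\Lambda_1+\hat B$ contains an arc
$\mathcal I$ of length $\vartheta\ell$ with
$\{\hat y\}\times\mathcal I\subset\mathcal K$. Append the branch with core
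$\{\hat y\}\times G^0(\hat y,\mathcal I)$, noting that
$G^0(\hat y,\mathcal I)\subset[y_{\min},y^*]$. For a suitable lattice
point $e_n$, the function
\[
 \Gamma(u')=Ke_n+A^0_n(\hat y,u')-\hat B,\qquad
 u'\in G^0(\hat y,\mathcal I),
\]
sweeps monotonically a subinterval of $K\mathcal U_1$ of length
$\vartheta\ell$. We call this subinterval a \emph{bridge}.

The longer future has the terminal value $y_{n+1}=u'$. By uniqueness,
$f^+_{\rm new}(\psi,u')=f^+(\psi,y_n)$, and Eq.~\eqref{eq:chain} gives
$|Ky_n-\Gamma(u')|\le\sigma$ for all $\psi\in\mathcal T$, where
$\sigma=C|\mathcal T|+o(1)$. Monotonicity in $u$ implies
\begin{equation}
 \mathcal D_{\rm new}(u',v)=\mathcal D(\tilde u,v)
 \quad\text{for some }\tilde u\text{ with }
 |K\tilde u-\Gamma(u')|\le\sigma .
 \label{eq:extend}
\end{equation}

\emph{Lengthening the past.} Take a subinterval $\mathcal V_1$ of
$\mathcal V$ with $K|\mathcal V_1|=8$, pick $\hat y\in\mathcal V_1$, and
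append the appropriate square branch. Now
$\Gamma(v')=Ke+\hat A-B^0(v',\hat y)$ for $v'\in\mathcal V_0$, where $e$
is the new lattice point and $\hat A$ is the adjacent angle, frozen in the
same way as $\hat B$. The range of $\Gamma$ has length between $c_1$ and
$1$. Since $8>2\pi+1$, some $e$ places this bridge inside
$K\mathcal V_1$. Equation~\eqref{eq:extend} holds with the roles of $u$
and $v$ exchanged.

All bridges have length at least $\vartheta\ell_0$, and we may assume
$\sigma\le\vartheta\ell_0/12$. Consider the sublink determined by the
middle third of a bridge, say in $u$. For each $v$ in its other side, let
$u(v)$ be the zero of $\mathcal D(\cdot,v)$. By Eq.~\eqref{eq:extend},
$\mathcal D_{\rm new}(\cdot,v)$ changes sign, and its zero $u'(v)$
satisfies $|\Gamma(u'(v))-Ku(v)|\le\sigma$. Thus $\Gamma(u'(v))$ covers at
least one sixth of the bridge. Since $\Gamma$ has a bounded derivative, we
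obtain a new link in which the lengthened side has $\ell^+\ge cK$ and the
other side is that of the sublink. The same argument applies to the past.

\emph{The construction never stops.} We maintain the inequalities
\begin{equation}
 \ell^+\ge\ell_0,\qquad \ell^-\ge8,\qquad
 \max(\ell^+,\ell^-)\ge\sqrt K .
 \label{eq:inv}
\end{equation}
At the start both lengths are zero. We take
$\mathcal V=[y_*,y_*+K^{-1/2}]$ and let $\mathcal U$ be its image under
$v\mapsto\min_\psi G(v,\psi)$. This link satisfies Eq.~\eqref{eq:inv}, and
both of its sides lie within $o(1)$ of $y_*$.

Given a link satisfying Eq.~\eqref{eq:inv}, choose a bridge in $v$, and
let $L_1$ be the sublink determined by its middle third. If
$\ell^+(L_1)\ge\ell_0$, lengthen the past. The new link satisfies
Eq.~\eqref{eq:inv}.

Otherwise $L_1$ has $\ell^-/\ell^+>c_1/(3\ell_0)$. Enlarge it to a sublink
$L_2$ with $\ell^+(L_2)=\min(\ell^+,1)$. If $\ell^+(L_2)=1$, then ($**$)
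gives $\ell^-(L_2)\ge c_1/(6\ell_0)$. If not, $L_2$ is the whole link, and
the same bound follows from $\ell^-\ge\sqrt K$. Choose a bridge in the
$u$ side of $L_2$. By ($**$), the sublink $L_3$ determined by its middle
third has
\[
 \ell^-(L_3)\ge\frac12\cdot\frac\vartheta3\,\ell^-(L_2)
 \ge\frac{\vartheta c_1}{36\,\ell_0}>8 .
\]
Lengthening the future now restores Eq.~\eqref{eq:inv}.

Both lengths tend to infinity in this process. If one of them stayed
fixed, Eq.~\eqref{eq:f} would force its side of the link to shrink to zero
as the other length grew, contrary to Eq.~\eqref{eq:inv}.

\emph{Closing the orbit.} Let $k\ge k_0=n_0+27$ be odd and
$n=\lfloor(k-n_0-1)/2\rfloor$. Take a future and a past, both longer than
$n$, and a point with $\mathcal D(u,v)=0$. Keep the first $n$ steps of the
future and the last $n$ steps of the past. Join them by a return chain of
$k-2n-1\ge n_0$ arrows ending at $\bar y$, using the nearest lattice
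points. This is a string of length $k$, the index $0$ of the past becoming
the index $k$.

The retained equations are unchanged except for their terminal values,
which move by $O(1)$. By Eq.~\eqref{eq:f}, $Y_1(\psi,\psi)$ and
$Y_k(\psi,\psi)$ differ from $f^+(\psi,u)$ and $f^-(\psi,v)$ by at most
$C(C/K)^n$, uniformly in $\psi$. Therefore
$|\min_\psi D(\psi,0)|\le C(C/K)^n$. For large $\gamma_1$ we have
$C/K\le\gamma_1^{-2/25}$. Equations~\eqref{eq:p}, \eqref{eq:pmin},
and~\eqref{eq:near} then place a window of order $k$ in
\[
 |\gamma-\gamma_1|\le C\gamma_1^{3/4}(C/K)^n
 \le\gamma_1^{1-2n/25}\le\gamma_1^{-(k-k_0)/25}.
\]
This proves (B).

For each $n$, part (B) shows that the interiors of the windows of order
greater than $n$ cover a dense open subset of $[\gamma_0,\infty)$. The
intersection of these sets is the residual set of (C). For prescribed
orders, start with a window of order $k_1$ from (A). Given a window of
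order $k_j$ with midpoint $\gamma_m$, apply (B) at $\gamma_m$ with
$k=k_{j+1}$. The radius in Eq.~\eqref{eq:density} is at most
$\gamma_m^{-k_j/5}$, so by Eq.~\eqref{eq:width} the new window lies in the
interior of the old one. The nested compact windows have a common point,
which is interior to all of them. This completes the proof of (C).

\section{The two exits at every order: saddle-node and supercritical
pitchfork}
\label{sec:exits}

So far the minimum of $G^0(y_*,\cdot)$ has been allowed to be degenerate.
Suppose now that
\begin{equation}
 G^0_{\phi\phi}(y_*,\phi_*)>0 .
 \label{eq:nondeg}
\end{equation}
This holds whenever $\delta/\omega$ exceeds an absolute constant $d_0$.
Indeed, the sinusoidal limit of $g$ shows that the critical points of
$J^+$ on the curve $J^-=J$ are nondegenerate for $0<J<J_1$, with some
$J_1>0$. Both $J_1$ and $J_c$ depend only on Eq.~\eqref{eq:inner}, and the
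relevant action is $by_*<bJ_c$. It therefore suffices that
$b\le J_1/J_c$.

Under Eq.~\eqref{eq:nondeg}, and with $\mathcal T$ short,
$D_{\psi\psi}\ge c$ along the graph $p(\psi)$. By Eq.~\eqref{eq:cross},
three successive returns of $\tilde P^k$ have angles related by
\[
 E(\psi_-,\psi,\psi_+)
 =G\bigl(Y_k(\psi_-,\psi),\psi\bigr)-Y_1(\psi,\psi_+)=0 .
\]
The pair $(\psi_-,\psi)$ is a local coordinate system, since $Y_k$ has a
nonzero derivative in its first argument. Writing
$\tilde w=-\partial E/\partial\psi_-$, we have
\begin{equation}
 E=D(\psi,p)-\int_\psi^{\psi_+}w(\psi,\chi)\,d\chi
 -\int_\psi^{\psi_-}\tilde w(\chi,\psi)\,d\chi .
 \label{eq:E}
\end{equation}
At the end $(\psi_0,p_0)$ of the window, $D=D_\psi=0$, and
$\tilde w=b^kw$ by Eq.~\eqref{eq:trdet}. With $w_0=w$,
$\kappa=D_{\psi\psi}/2$, and $D_p$ evaluated there, rescale
\[
 \psi=\psi_0+\frac{w_0}{\kappa}Z,\qquad
 p=p_0+\frac{w_0^2}{\kappa|D_p|}\,\nu .
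\]
The product formula in Eq.~\eqref{eq:w} shows that the derivatives of
$\log|w|$ and $\log|\tilde w|$ of orders one to five are $O(k)$. Dividing
Eq.~\eqref{eq:E} by $w_0^2/\kappa$ and solving for $Z_+$, we obtain
\begin{equation}
 Z_+=(1+b^k)Z+Z^2-\nu-b^kZ_-+O(k|w_0|)
 \label{eq:henon}
\end{equation}
in $C^4$ on bounded sets of $(Z_-,Z,\nu)$. The error tends to zero
uniformly in $k$, because $k(C/K)^k=O(1/K)$.

Without the error, Eq.~\eqref{eq:henon} is a H\'enon map. Put $q=1+b^k$.
Its fixed points $Z=\pm\sqrt\nu$ appear in a nondegenerate fold at
$\nu=0$. The lower one has trace $q-2\sqrt\nu$ and is stable until
$\nu=q^2$. There it undergoes a nondegenerate supercritical flip, which
creates the two-cycle
\[
 Z_{1,2}=-q\pm\sqrt{\nu-q^2}.
\]
The trace over this cycle is
$(q+2Z_1)(q+2Z_2)-2b^k=1+b^{2k}-4(\nu-q^2)$. The cycle is thus stable
until $\nu=q^2+(1+b^{2k})/2$, where a multiplier crosses $-1$
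transversally.

These nondegeneracy and transversality conditions hold uniformly for $b^k$
in the compact interval $[0,b]$. They persist under the error term, and
the three thresholds move by $o(1)$. A two-cycle of $\tilde P^k$ consists
of two fixed points of $P^k$ exchanged by the symmetry, so the flip is a
supercritical pitchfork of the oscillator. By Eq.~\eqref{eq:p}, $\gamma$
is asymptotically affine in $\nu$, which gives Eq.~\eqref{eq:ratio} and
proves (D).

\section{Conclusions}

The three questions of the Introduction have the following answers.

(i) \emph{Realized orders.} The parity rule is sharp. At every positive
damping and frequency, an integer is the order of a stable antiperiodic
orbit for some forcing amplitude if and only if it is odd. Beyond a
threshold independent of the order, all odd orders recur with bounded gaps
in $\gamma^{1/3}$.

(ii) \emph{Distribution and coexistence.} The windows are dense in a
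half-line of amplitudes, and they approach each of its points
exponentially fast in the order. Infinitely many antiperiodic attractors
coexist on a residual subset, and any sequence of odd orders with
$k_{j+1}\ge5k_j+k_0$ occurs at a single amplitude.

(iii) \emph{Exits.} Both kinds of neutral mode occur at every odd order,
and each occurs at a dense set of large amplitudes. For
$\delta/\omega\ge d_0$ they are a nondegenerate saddle-node bifurcation
and a supercritical pitchfork, and Eq.~\eqref{eq:ratio} relates them to
the period-doubling threshold of the conjugate pair.

The results have three limitations. We have not evaluated $\gamma_0$,
$k_0$, or $d_0$, so the theorem does not certify the particular windows
computed in Ref.~\cite{ML1}. A residual set may have measure zero, and we
make no claim about its measure or about the sizes of the basins. Finally,
extending (D) to all values of $\delta/\omega$ by this method requires
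Eq.~\eqref{eq:nondeg} for all $b$, which is a question about the single
equation $U''+U^3=s$ that we leave open. Parts (A)--(C) do not depend on
it.

\appendix

\section{Asymptotic methods: adiabatic invariant, normal form, and the
kick}

\subsection{Bound on the change of action}
\label{app:action}

Let $2\pi I(U,V,s)$ be the area enclosed by the level curve of
$V^2/2+U^4/4-sU$ through $(U,V)$. Let $T$ be its period and $F_t$ the flow
with $s$ frozen. The potential is strictly convex and its minimum is
nondegenerate for $s\ne0$, so $I$ and $T$ are smooth away from
$(U,V,s)=0$. Along solutions of Eq.~\eqref{eq:inner}, with $V=U'$,
\[
 I'=\partial_sI=\frac{T}{2\pi}\bigl(\langle U\rangle-U\bigr),
\]
which has zero mean over a frozen orbit. Consequently
\[
 I_1=-\frac1T\int_0^Tt\,(\partial_sI)\circ F_t\,dt
 \quad\text{satisfies}\quad (I+I_1)'=\partial_sI_1 .
\]
Assign the weights $1,2,3$ to $U,V,s$. Then $I$, $I_1$, and
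$\partial_sI_1$ are homogeneous of weights $3$, $-1$, and $-4$, whence
\[
 |I_1|\le C(I+|s|)^{-1/3},\qquad |\partial_sI_1|\le C(I+|s|)^{-4/3}.
\]
Integrating over time intervals on which $I\ge1$, we find that any two
values of $I$ along a solution differ by at most an absolute constant
$C_0$.

\subsection{Normal form between two reversals}
\label{app:nf}

For $0<\tau<\pi$ put $\mu=(\epsilon/\sin\tau)^{1/6}$. Introduce the time
$\theta$ by $ds=\mu^2d\theta$, and make the area-preserving substitution
\begin{equation}
 U=\mu^{-2}+\mu X,\qquad U'=\tfrac13\mu^4\cos\tau+\mu^{-1}Y .
 \label{eq:XY}
\end{equation}
Equation~\eqref{eq:scaled} becomes exactly
\begin{equation}
\begin{aligned}
 X_\theta&=Y+\tfrac16\mu^8X\cos\tau,\\
 Y_\theta&=-3X-3\mu^3X^2-\mu^6X^3
 -\mu^8\bigl(\tfrac16\cos\tau+d\sin\tau\bigr)Y\\
 &\quad+\mu^{13}\rho(\tau)-a\mu^{16}X\sin^2\tau,\\
 \mu_\theta&=-\tfrac16\mu^9\cos\tau,\qquad \tau_\theta=\mu^8\sin\tau,
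\end{aligned}
\label{eq:poly}
\end{equation}
with $\rho=\frac29\cos^2\tau+(\frac13-a)\sin^2\tau
-\frac d3\sin\tau\cos\tau$. The case $\tau\equiv0$, $\mu=s^{-1/6}$ is
Eq.~\eqref{eq:inner} for $s>0$. The case $\tau\equiv\pi$,
$\mu=|s|^{-1/6}$ is the same equation for $s<0$, with the sign of $U$
reversed.

Let $z=3^{1/4}X+i\,3^{-1/4}Y$, so that $z_\theta=-i\sqrt3\,z$ at $\mu=0$.
For every large $N$ there is an area-preserving change
$\zeta=z+O(\mu^3)$, depending on $\mu$ and $\tau$, after which
\begin{equation}
 \zeta_\theta=-\Bigl[i\,\Omega\bigl(\tfrac12|\zeta|^2,\mu,\tau\bigr)
 +\tfrac d2\mu^8\sin\tau\Bigr]\zeta+\mu^N\mathcal R(\zeta,\mu,\tau).
 \label{eq:nf}
\end{equation}
Here $\Omega(J,\mu,\tau)$ is a real polynomial in
$J,\mu,\cos\tau,\sin\tau$. For small $\mu$, the change and $\mathcal R$
are analytic in $\mu$, $\tau$, and the two real components of $\zeta$,
which may range over any prescribed complex ball.

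To construct the change, proceed by induction on the power $n$ of $\mu$.
The divergence of the planar field is $-d\mu^8\sin\tau$, and
area-preserving changes do not alter it. Decompose the polynomial
coefficient of $\mu^n$ into Fourier components under rotations of the
plane. Since the divergence is constant in $z$, each nonzero harmonic is
divergence free. It is removed by the time-$\mu^n$ flow of a
divergence-free polynomial field, obtained by dividing the harmonic by its
nonzero rotation frequency. The time dependence of $\mu$ and $\tau$
affects only orders $n+8$ and higher. What remains has the form
$\zeta f(J)$, with divergence $2\,\partial_J(J\operatorname{Re}f)$, and
this fixes the real part in Eq.~\eqref{eq:nf}.

Below order $\mu^8$, Eq.~\eqref{eq:poly} is the oscillator
$X_{\theta\theta}+\omega_0^2X+a_2X^2+a_3X^3=0$ with $\omega_0^2=3$,
$a_2=3\mu^3$, and $a_3=\mu^6$. Its leading frequency shift at amplitude
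$X_0$ is $[3a_3/(8\omega_0)-5a_2^2/(12\omega_0^3)]X_0^2$; see \S28 of
Ref.~\cite{LL}. As $X_0^2=2J/\sqrt3$ to leading order,
\begin{equation}
 \Omega=\sqrt3-\tfrac7{12}\mu^6J+O(\mu^7).
 \label{eq:Omega}
\end{equation}

Solutions of Eq.~\eqref{eq:inner} do enter the domain of this normal form.
For $s>0$, the frozen energy above its minimum, multiplied by $\mu^2$, is
\[
 \tfrac12\bigl(Y+\tfrac13\mu^5\bigr)^2+\tfrac32X^2+\mu^3X^3
 +\tfrac14\mu^6X^4 .
\]
Its potential part is at least $X^2/2$, and it tends to $(Y^2+3X^2)/2$ as
$\mu\to0$. The bound on $I$ therefore bounds $z$ for large $s$, uniformly
on compact sets of initial data, and $I-|z|^2/2\to0$. The same holds as
$s\to-\infty$.

\subsection{Uniform control of the half-period map}
\label{app:map}

Fix a large $s_0$. On $s_0\le s\le\pi/(2\epsilon)$ we have
$\mu=s^{-1/6}(\tau/\sin\tau)^{1/6}$. Substitute
\begin{equation}
 \zeta=\xi\,e^{-d\tau/2-i\Theta},\qquad
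 \Theta(s,J)=\int_{s_0}^s\mu^{-2}\,
 \Omega(e^{-d\tau}J,\mu,\tau)\,ds,\qquad J=\tfrac12|\xi|^2,
 \label{eq:xi}
\end{equation}
where $J$ is held fixed in the integral. Without the remainder in
Eq.~\eqref{eq:nf}, $\xi$ would be constant. With it,
$\xi'=\mathcal Q(\xi,s,\epsilon)$.

The derivatives in $(\xi,s,\epsilon)$ of the substitution and of its
inverse are bounded by powers of $s$. The exponents depend on the order of
the derivative but not on $N$, whereas the remainder carries the factor
$\mu^{N-2}=O(s^{-(N-2)/6})$. Given any $n$, we can thus choose $N$ so that
\begin{equation}
 |\partial^m\mathcal Q|\le Cs^{-n},\qquad |m|\le r+1,
 \label{eq:Q}
\end{equation}
with $C$ independent of $\epsilon$ and $s_0$. By Gronwall's inequality,
$\xi(s)-\xi(s_0)$ and its derivatives in $(\xi(s_0),\epsilon)$ are
$O(s_0^{1-n})$. In particular the solution stays in the domain of the
normal form.

Let $W^+_\epsilon$ send the data at $s=0$ to the value of $\xi$ at
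$s=\pi/(2\epsilon)$. The flow on $[0,s_0]$ depends regularly on
$\epsilon$. Differentiating the upper endpoint costs powers of
$\epsilon^{-2}$, which are absorbed by Eq.~\eqref{eq:Q} for large $n$.
Hence $W^+_\epsilon$ has bounded derivatives up to order $r+1$, including
those in $\epsilon$. By dominated convergence it tends in $C^r$ to the
embedding $W^+$ given by $\xi(\infty)$ at $\epsilon=0$. These maps
preserve area, since Eq.~\eqref{eq:xi} accounts for the whole contraction.
Also $|W^+|^2/2=\lim I=J^+$. This limit does not depend on $N$, and $r$ is
arbitrary, so $J^+$ is $C^\infty$.

On the second half of the interval we argue backward, with
$\pi/\epsilon-s$ as the independent variable and with
\[
 \zeta=\xi\,e^{d(\pi-\tau)/2+i\Theta^-},\qquad
 \Theta^-=\int_s^{\pi/\epsilon-s_0}\mu^{-2}\,
 \Omega(e^{d(\pi-\tau)}J,\mu,\tau)\,ds .
\]
The map $W^-_\epsilon$ from $-(U,U')(\pi/\epsilon)$ to the midpoint value
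of this $\xi$ obeys the same estimates, and its limit satisfies
$|W^-|^2/2=J^-$. Equating the two expressions for $\zeta$ at the midpoint
shows that, in the coordinates $W^-_\epsilon$, the map $\tilde P$ is
$\Sigma_\epsilon=W^+_\epsilon\circ(W^-_\epsilon)^{-1}$ followed by the
twist of Eq.~\eqref{eq:twist}, with
\[
 \Psi(J)=\int_{s_0}^{\pi/\epsilon-s_0}\mu^{-2}\,
 \Omega(e^{-d\tau}J,\mu,\tau)\,ds .
\]
The first two terms of Eq.~\eqref{eq:Omega} contribute $\Lambda-KJ+O(1)$,
and the others contribute $O(\int\mu^5ds)=O(\epsilon^{-1/6})$. Measured
from the nearer end of the interval, every term has the form
$J^l\int s^{-m/6}f(\epsilon s)\,ds$ with smooth $f$. These error bounds
therefore survive $\partial_J$ and $\epsilon\partial_\epsilon$. Together
with the surjectivity of $W^\pm$ shown next, this proves (F3).

\subsection{Analyticity of the curves of constant action}

Set $\epsilon=0$, fix a real $J_0\ge0$, and regard $\xi=(\xi_1,\xi_2)$ as
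a complex vector with $J=(\xi_1^2+\xi_2^2)/2$. Let
$\xi_\infty=\sqrt{2J_0}\,(\cos\phi,\sin\phi)$ with
$|\operatorname{Im}\phi|<1$. If $|\xi-\xi_\infty|\le2/s$, then
$|J-J_0|\le C/s$. By Eq.~\eqref{eq:Omega},
$|\partial_J\Theta|\le Cs^{1/3}$, so $\operatorname{Im}\Theta$ is small
and Eq.~\eqref{eq:Q} remains valid. For large $s_1$, the equation
\[
 \xi(s)=\xi_\infty-\int_s^\infty\mathcal Q(\xi(s'),s',0)\,ds'
\]
is therefore a contraction on the functions with
$|\xi(s)-\xi_\infty|\le1/s$ for $s\ge s_1$. Its solution is holomorphic in
$\phi$.

Flowing back to $s=0$ gives, for real $\phi$, data with $I\le J_0+C_0$
that depend analytically on $\phi$. If the original compact set of data is
large enough, the image of $W^+$ thus contains any prescribed disk, and
$(W^+)^{-1}$ maps its centered circles onto regular analytic curves. The
same holds for $W^-$. With Sec.~\ref{app:action}, this proves (F1).

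\subsection{The kick does not vanish}

Let $U$ be the solution of Eq.~\eqref{eq:inner} with $J^+=0$. The symmetry
$U(s)\mapsto-U(-s)$ exchanges $J^+$ and $J^-$, so (F2) follows once we
show that $U(0)>0$.

Along this solution $\zeta=O(s^{1-n})$. The curve $\zeta=0$ is analytic in
$\mu$ and satisfies Eq.~\eqref{eq:poly} up to $O(\mu^N)$. Comparing lowest
powers gives $X=\frac2{27}\mu^{13}+O(\mu^{14})$ and $Y=O(\mu^{14})$. Hence
\[
 U-s^{1/3}\sim\tfrac2{27}s^{-7/3},\qquad U'\sim\tfrac13s^{-2/3}
 \qquad(s\to\infty).
\]
In particular $h=U^3-s=-U''$ is positive for large $s$, and $h$ and $h'$
tend to zero.

Let $(s_2,\infty)$ be the largest half-line in $(0,\infty)$ on which
$h>0$. There $U$ is positive, concave, and unbounded, so $U'>0$. Put
$Q=3U^2$ and $f=Q'/Q^2=\frac23U'/U^3$. Then $Q'>0$ and $f'<0$, and
$h'=QU'-1$ gives $(h'/Q)'+h=f$. The Sonin-type energy
\[
 \mathcal E=\frac{h'^2}{2Q}+\frac{h^2}2-fh
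 \quad\text{satisfies}\quad
 \mathcal E'=\frac{Q'h'^2}{2Q^2}-f'h>0 .
\]
Thus $\mathcal E$ increases strictly to its limit $0$. If $s_2>0$, then
$h(s_2)=0$ and $Q(s_2)>0$, so $\mathcal E(s_2)\ge0$, a contradiction.
Therefore $U(s)>s^{1/3}$ for all $s>0$. Since $U$ is differentiable at
$s=0$, this forces $U(0)>0$.

\begin{thebibliography}{99}

\bibitem{SW} J.~W. Swift and K. Wiesenfeld, Phys. Rev. Lett. \textbf{52},
705 (1984).

\bibitem{ML1} A.~C. Marti and E.~D. Leonel, ``Antiperiodicity in the
Duffing--Holmes oscillator: symmetry origin, parity selection, and
transitions,'' arXiv:2607.05604 (2026).

\bibitem{ML2} A.~C. Marti and E.~D. Leonel, ``Multistability in the
Duffing--Holmes oscillator: basins of antiperiodic, periodic, and chaotic
attractors and their relative volumes,'' arXiv:2610.01868 (2026).

\bibitem{Garg} P.~R. Gargiulo, C. Guti\'errez, J.~P. Tarigo, C. Stari, and
A.~C. Marti, arXiv:2604.16674 (2026).

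\bibitem{Holmes} P. Holmes, Philos. Trans. R. Soc. London A \textbf{292},
419 (1979).

\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations,
Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York,
1983), Chaps.~4 and~6.

\bibitem{Newhouse} S.~E. Newhouse, Topology \textbf{13}, 9 (1974); Publ.
Math. IH\'ES \textbf{50}, 101 (1979).

\bibitem{Robinson} C. Robinson, Commun. Math. Phys. \textbf{90}, 433
(1983).

\bibitem{Duarte} P. Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{11}, 359 (1994).

\bibitem{SSS} S. Sato, M. Sano, and Y. Sawada, Phys. Rev. A \textbf{28},
1654 (1983).

\bibitem{PL} U. Parlitz and W. Lauterborn, Phys. Lett. A \textbf{107}, 351
(1985).

\bibitem{BS} J.~G. Byatt-Smith, IMA J. Appl. Math. \textbf{37}, 113
(1986); SIAM J. Appl. Math. \textbf{47}, 60 (1987).

\bibitem{ES} G. Eilenberger and K. Schmidt, J. Phys. A \textbf{25}, 6335
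(1992).

\bibitem{AA} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199
(1990).

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive
Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press,
Cambridge, 1993).

\bibitem{TY} L. Tedeschini-Lalli and J.~A. Yorke, Commun. Math. Phys.
\textbf{106}, 635 (1986).

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, \emph{Mechanics}, 3rd ed.
(Pergamon, Oxford, 1976).

\end{thebibliography}

\end{document}
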